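\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theorem A}{Theorem A}
\newtheorem*{Theorem B}{Theorem B}
\newtheorem*{Corollary C}{Corollary C}
\newtheorem*{Theorem D}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\End}{\operatorname{End}}
\advance\evensidemargin-.5in
\advance\oddsidemargin-.5in
\advance\textwidth1in

\begin{document}
\title{The GHZ and W states in noncommutative algebraic geometry}
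\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beil showed that a Bell state, multiplied by the $2\times 2$ identity matrix, splits into two matrix-valued mixed states. We study such splittings for pure states of $N$ particles with any number of levels, and ask how large the matrices must be. Using affine Hecke operators, we factorize a sum of jets of total length $D$ with matrices of size at most $D!\,N^{D-1}$. For the W state this gives $2N$, where the classical construction gives $N^{N-1}$.

We then show that if a factorization is insensitive to the phase of even one particle, its size is divisible by $N^{c-1}$, where $c$ is the geometric rank of the state. This bound is exact for all bipartite states and all GHZ states, and exact up to a factor independent of $N$ for the multilevel W states. Finally, we extend Beil's description of collapse by a noncommutative blowup to arbitrary pure states.
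\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two qubits can be entangled in essentially one way. Three or more particles can be entangled in inequivalent ways, the GHZ and W states being the best known examples \cite{DVC}. In this paper we measure multiparticle entanglement by the size of the matrices that are needed to write a state as a product.

Our starting point is Beil's identity \cite{B}
\begin{equation}\label{bell}
\left( \uparrow_a \downarrow_b - \downarrow_a \uparrow_b \right) \bm{1}_2 = \begin{pmatrix} \uparrow_a & \downarrow_a \\ \uparrow_b & \downarrow_b \end{pmatrix} \begin{pmatrix} \downarrow_b & -\downarrow_a \\ -\uparrow_b & \uparrow_a \end{pmatrix}.
\end{equation}
His Theorem A says that each factor is a mixture of two pure states, and his Theorem C describes collapse in terms of these factors. He left open the case of more levels and more particles.

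For a state $\Psi$ of $N$ particles, the analogue of (\ref{bell}) is an identity
$$\Psi \bm{1}_n = \phi_1 \cdots \phi_N$$
in which the entries of the $n \times n$ matrices $\phi_j$ are linear in the one-particle states. Such identities are known to exist: a sum of $r$ products of $N$ linear forms has one with $n = N^{r-1}$, by the construction of Childs and Backelin--Herzog \cite{C,BH,HUB} (see also \cite{BES,ST}). The issue is the size $n$. In Section \ref{states} we show that, when $n$ is least, it is the number of pure states in each factor.

In Section \ref{jets} we give a construction that can be exponentially smaller than the classical one. By a \textit{jet of length $D$} we mean a nonzero state of the form
$$[z^{D-1}]\, A_1(z) \cdots A_N(z),$$
where $A_j(z)$ is a polynomial with coefficients in the Hilbert space of particle $j$, and $[z^{k}]$ extracts a coefficient. Jets of length one are product states, so every state is a sum of jets. The W state is a single jet of length two.

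\begin{Theorem A}
(Theorem \ref{upper}.) Let $\Psi$ be a sum of jets of lengths $D_1, \ldots, D_m$, and set $D = \sum_k D_k$. Then $\Psi$ has a factorization of size
$$N^{D-1} D_1! \cdots D_m!.$$
For some $n$ no larger than this, $\Psi \bm{1}_n$ is a positive multiple of a product of $N$ partially normalized states, each a mixture of exactly $n$ pure states.
\end{Theorem A}

The factorization (\ref{bell}) has a further property: changing the unobservable overall phase of one particle's basis changes it only by an isomorphism. We call this \textit{covariance}. The factorizations of Theorem A are covariant at every particle. In Section \ref{size} we prove a lower bound in terms of the geometric rank $\GR(\Psi)$ of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}.

\begin{Theorem B}
(Theorem \ref{lower}.) If a factorization of $\Psi$ is covariant at one particle, then its size is divisible by $N^{\GR(\Psi)-1}$.
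\end{Theorem B}

The two bounds meet on the standard families.

\begin{Corollary C}
(Corollary \ref{sharp} and Proposition \ref{constant}.)
\begin{enumerate}[(1)]
\item For a GHZ state with $d$ nonzero amplitudes, and in particular for a bipartite state of Schmidt rank $d$, the sizes of covariant factorizations are exactly the multiples of $N^{d-1}$. A factorization of this least size also attains the least possible normalizing constant.
\item For the $D$-level W state, the least covariant size lies between $N^{D-1}$ and $D!\,N^{D-1}$.
\item For the qubit W state, the least size of any factorization is $N$ or $2N$.
\end{enumerate}
\end{Corollary C}

Let us compare these with what was known. Applied to the $N$ terms of the W state, the classical construction gives size $N^{N-1}$. For $N = 2$, the least size $2^{d-1}$ follows from the theory of quadrics \cite{BEH}, with no need for covariance. For $N \geq 3$, lower bounds come from Ulrich bundles. A general linear section of dimension $2d-2$ of the GHZ hypersurface is smooth ($d \geq 2$), and the cokernel of $\phi_1$ is an Ulrich bundle on it of rank $n/N$. The recent theorem of Dhillon, Ramanathan and Visscher \cite[Corollary 3.5]{DRV} then shows that $n$ is divisible by
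$$N \prod_{p \mid N} p^{\lfloor (d-2)/(p-1) \rfloor},$$
the product being over primes. For $N = 3$ this is $3^{\lfloor d/2 \rfloor}$. The conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} would give $n \geq 2^{d-2}N$. These bounds do not assume covariance. Theorem B does, and in return reaches the exact value $N^{d-1}$. This is the value predicted by the conjecture of Bl\"aser, Eisenbud and Schreyer on sums of monomials \cite{BES}, which concerns all Ulrich modules and which we do not settle.

In Section \ref{collapse} we extend Beil's collapse theorem.

\begin{Theorem D}
(Theorem \ref{collapse theorem}.) Let $\Psi = \sum_i s_i m_i$ be any entangled pure state, expanded in a product basis. There is a noncommutative blowup along the support of $\Psi$ whose summand orderings select, on the support, exactly the basis states $m_i$ with $s_i \neq 0$. Each is selected by equally many orderings, and appears with amplitude $s_i$. Off the support no state is selected.
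\end{Theorem D}

\subsubsection{Notation}

Fix $N \geq 2$ and finite dimensional Hilbert spaces $\HH_1, \ldots, \HH_N$, with subscripts read modulo $N$. Set $\HH := \HH_1 \oplus \cdots \oplus \HH_N$ and $B := \operatorname{Sym}(\HH)$. Thus $B$ is the polynomial ring in the orthonormal basis vectors $\ket{i}_j \in \HH_j$. A \textit{state} is a nonzero element $\Psi \in \HH_1 \otimes \cdots \otimes \HH_N$, regarded as a multilinear form in $B$. The GHZ states and the $D$-level W state are
\begin{equation}\label{families}
\sum_{i=1}^d s_i \ket{i}_1 \cdots \ket{i}_N \quad (s_i > 0), \qquad W_{N,D} := \sum_{k_1 + \cdots + k_N = D-1} \ket{k_1}_1 \cdots \ket{k_N}_N,
\end{equation}
where $k_j \geq 0$. The usual W state is $W_{N,2}$. We write $\ee_i$ for the standard basis vectors of a lattice, and $\varepsilon_{kl}$ for the matrix units.

\subsubsection{Matrix factorizations}

Matrix factorizations are due to Eisenbud \cite{E}; for those with more than two factors see \cite{BH,ST}.

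\begin{Definition}
A \textit{factorization} of $\Psi$ of \textit{size} $n \geq 1$ is a tuple $\phi_1, \ldots, \phi_N \in M_n(\C) \otimes \HH$ with $\phi_1 \cdots \phi_N = \Psi \bm{1}_n$ in $M_n(B)$. It is \textit{isomorphic} to the tuple $(g_{j-1}\phi_j g_j^{-1})_j$, for any $g_j \in \operatorname{GL}_n(\C)$ with $g_0 = g_N$.
\end{Definition}

Every cyclic rotation of the product also equals $\Psi \bm{1}_n$. We may therefore assemble the factors into one operator $\phi$ on $V = \bigoplus_{j \in \Z/N} V_j$, where $V_j = \C^n$, which acts by $\phi_j \colon V_j \to V_{j-1}$ and satisfies
$$\phi^N = \Psi \cdot \operatorname{id}_V.$$

\begin{Remark}
As in (\ref{bell}), each factor may involve all of the particles, and this is the sense in which we call $\Psi\bm{1}_n$ separable. One cannot ask for more. If each $\phi_j$ involved only $\HH_j$, then the equation $\Psi^n = \prod_j \det \phi_j$ would show that each irreducible factor of $\Psi$ involves one particle, so $\Psi$ would be a product state.
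\end{Remark}

\section{Product states over matrix rings} \label{states}

We recall the terminology of \cite[Section 2]{B}. Let $\psi = \sum_\alpha c_\alpha \ket{\alpha} \in M_n(\C) \otimes \HH$, where $\ket{\alpha}$ runs over an orthonormal basis. Its \textit{density matrix} $\rho$ has blocks $c_\alpha c_\beta^\dagger$, and $\psi$ is \textit{partially normalized} if $\sum_\alpha c_\alpha c_\alpha^\dagger = \bm{1}_n$. In that case $\rho/n$ has trace one. If $\rho$ has rank $r$, then $\rho/n$ is a mixture of $r$ pure states and of no fewer.

Fix a particle $p$, and write a factorization as $\phi = X + Y$, where $X$ collects the terms in $\HH_p$ and $Y$ the rest. Multiplying $\HH_p$ by a phase $\theta^N$ multiplies $\Psi$ by $\theta^N$. If we then divide each factor by $\theta$, we obtain a new factorization of the same $\Psi$,
\begin{equation}\label{rotate}
\phi^\theta := \theta^{N-1} X + \theta^{-1} Y.
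\end{equation}

\begin{Definition}
The factorization $\phi$ is \textit{covariant at $p$} if $\phi^\theta \cong \phi$ for all $\theta \in U(1)$. It is \textit{covariant} if it is covariant at some particle.
\end{Definition}

\begin{Example}
In (\ref{bell}), with $p = a$, the operation (\ref{rotate}) sends $(\phi_1, \phi_2)$ to $(g\phi_1, \phi_2 g^{-1})$, where $g = \operatorname{diag}(\theta, \theta^{-1})$. So Beil's factorization is covariant at $a$, and likewise at $b$.
\end{Example}

The next proposition adapts the Perron--Frobenius argument behind the canonical form of a matrix product state \cite{PVWC}.

\begin{Proposition} \label{normalize}
Let $\phi$ have least size $n$ among the factorizations of $\Psi$ that are covariant at a given, possibly empty, set of particles. Then $\phi$ is isomorphic to $(\lambda\psi_1, \psi_2, \ldots, \psi_N)$, where $\lambda > 0$ and each $\psi_j$ is partially normalized with density matrix of rank $n$.
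\end{Proposition}

\begin{proof}
Write $\phi_j = \sum_\alpha c_{j\alpha}\ket{\alpha}$. The maps $c_{j\alpha} \colon V_j \to V_{j-1}$ form a representation of a cyclic quiver. Since each $\phi_j$ is injective over $B$, a subrepresentation has the same dimension at every vertex. Hence each composition factor is a factorization of $\Psi$.

If $\phi$ is covariant at $p$, then $U(1)$ acts by (\ref{rotate}) on the finite set of isomorphism classes of its composition factors. This action is trivial, because $U(1)$ is divisible. So the composition factors are covariant at $p$. By minimality, $\phi$ is simple.

Set $\mathcal{E}_j(M) := \sum_\alpha c_{j\alpha} M c_{j\alpha}^\dagger$. For fixed $j$ the $c_{j\alpha}$ have no common kernel, so $\mathcal{E}_j$ preserves the set of nonzero positive semidefinite matrices. By Brouwer's theorem there is such a matrix $M_N$ with $\mathcal{E}_1 \cdots \mathcal{E}_N(M_N) = \lambda^2 M_N$ and $\lambda > 0$. Put $M_{j-1} := \mathcal{E}_j(M_j)$. The ranges of the $M_j$ form a nonzero subrepresentation, so each $M_j$ is invertible. The states
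$$\psi_j := M_{j-1}^{-1/2} \phi_j M_j^{1/2}$$
are partially normalized, and $(\lambda\psi_1, \psi_2, \ldots, \psi_N) \cong \phi$ because $M_0 = \lambda^2 M_N$.

Finally, the density matrix of $\psi_j$ is $GG^\dagger$, where $G$ is the column of its coefficient matrices. Since $G$ is injective, $GG^\dagger$ has rank $n$.
\end{proof}

\section{From pure entangled to mixed separable via jets} \label{jets}

\begin{Theorem} \label{upper}
Let $\Psi$ be a sum of jets of lengths $D_1, \ldots, D_m$, and set $D = \sum_k D_k$. Then $\Psi$ has a factorization of size $N^{D-1} D_1! \cdots D_m!$ that is covariant at every particle. For some $n$ at most this size, there is such a factorization $\Psi\bm{1}_n = \lambda\psi_1 \cdots \psi_N$ in which $\lambda > 0$ and each $\psi_j$ is a partially normalized mixture of exactly $n$ pure states.
\end{Theorem}

The main step is to write a jet of length $D$ as a sum of $N$th powers of $D$ commuting matrices.

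\begin{Proposition} \label{roots}
Let $\Psi$ be a jet of length $D$. There is a vector space $E = \bigoplus_{a \in (\Z/N)^D} E_a$, with $\dim E_a = D!$, and there are commuting operators $u_1, \ldots, u_D \in \End(E) \otimes \HH$, such that
$$u_i E_a \subseteq E_{a + \ee_i} \otimes \HH_{a_i} \quad \text{ and } \quad u_1^N + \cdots + u_D^N = \Psi \cdot \operatorname{id}_E.$$
\end{Proposition}

If $D = 1$, then $\Psi = A_1 \cdots A_N$, and we let $u_1$ be the cyclic shift that acts by $A_a$ from $E_a = \C$ to $E_{a+1} = \C$. For the proof we therefore assume $D \geq 2$. Informally, $D$ walkers circle the $N$ particles, walker $i$ picks up $A_j(z_i)$ on passing particle $j$, and a Hecke operator acts whenever one walker overtakes another.

\subsection{The affine symmetric group}

The group $\widetilde{W} := (N\Z)^D \rtimes S_D$ acts on $\mathbb{R}^D$ by translations and permutations. Let $\tau_i$ be translation by $N\ee_i$, let $s_r$ exchange the coordinates $r$ and $r+1$, and set
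$$\pi(b_1, \ldots, b_D) := (b_D - N, b_1, \ldots, b_{D-1}), \qquad s_0 := \pi s_{D-1} \pi^{-1}.$$
We use the following standard facts \cite[Ch.\ V, \S 3]{Bo}. The reflections $s_0, \ldots, s_{D-1}$ are Coxeter generators of an affine Weyl group $W$, and $\widetilde{W} = \langle \pi \rangle \ltimes W$, with $\pi$ permuting the $s_r$ cyclically. The alcove
$$\Delta := \{ b_1 \leq \cdots \leq b_D \leq b_1 + N \}$$
is preserved by $\pi$ and meets each $W$-orbit exactly once. The stabilizer in $W$ of a point of $\Delta$ is generated by the $s_r$ that fix it.

Let $P := B[z_1, \ldots, z_D]$, with $z_0 := z_D$. Let $\sigma_r$ exchange $z_r$ and $z_{r+1}$, and let $\partial_r := (z_r - z_{r+1})^{-1}(1 - \sigma_r)$. The operators $\sigma_r + \partial_r$, for $1 \leq r < D$, satisfy the Coxeter relations of $S_D$; this is the polynomial representation of the degenerate affine Hecke algebra \cite{L}. Conjugating these relations by the cyclic shift of the variables gives the remaining relations of $W$. So $\widetilde{W}$ acts $B$-linearly on $P$ by
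$$s_r := \sigma_r + \partial_r, \qquad \pi \colon z_r \mapsto z_{r+1},$$
and we use the same letters for the operators. The operator $s_r$ commutes with multiplication by any polynomial that is symmetric in $z_r$ and $z_{r+1}$. The Leibniz rule gives
\begin{equation}\label{hecke}
s_r z_r = z_{r+1} s_r + 1, \qquad s_r z_{r+1} = z_r s_r - 1.
\end{equation}

\subsection{A flat connection on the lattice}

Fix nonzero polynomials $A_j \in \HH_j[z]$, and set $F := A_1 \cdots A_N$. An \textit{edge} is an oriented segment from $a \in \Z^D$ to $a + \ee_i$. The group $\widetilde{W}$ permutes the edges.

\begin{Lemma} \label{edges}
There is a unique assignment of an operator $T(e)$ on $P$ to each edge $e$ such that
\begin{enumerate}[(i)]
\item $T(we) = wT(e)w^{-1}$ for all $w \in \widetilde{W}$; and
\item if the edge $e$ from $a$ to $a + \ee_i$ has its midpoint in $\Delta$, then $T(e)$ is multiplication by $A_{a_i}(z_i)$.
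\end{enumerate}
\end{Lemma}

\begin{proof}
Every edge can be moved so that its midpoint $b$ lies in $\Delta$. So we need only check that (ii) is consistent with (i) when $b$ and $wb$ both lie in $\Delta$. In that case $w = \pi^k w'$, where $w'$ is a product of reflections $s_r$ that fix $b$. The only non-integral coordinate of $b$ is $b_i$, so these reflections do not involve the index $i$, and they commute with $z_i$. The element $\pi$ carries $e$ to an edge in direction $i+1$, with $(\pi a)_{i+1} \equiv a_i$ modulo $N$, and it conjugates $A_{a_i}(z_i)$ to $A_{a_i}(z_{i+1})$.
\end{proof}

Each $T(e)$ is injective on $P$ and commutes with the symmetric polynomials. For the edge from $a$ to $a+\ee_i$, it is a $\C$-linear operator on $\C[z_1, \ldots, z_D]$ with coefficients in $\HH_{a_i}$.

\begin{Lemma} \label{flat}
The two paths of length two from $a$ to $a + \ee_i + \ee_l$, where $i \neq l$, give the same product of operators $T(e)$.
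\end{Lemma}

\begin{proof}
By (i) we may assume that the center $c = a + \frac12(\ee_i + \ee_l)$ lies in $\Delta$.

Suppose first that $a_i \not\equiv a_l$ modulo $N$. Each inequality of $\Delta$ that involves $c_i$ or $c_l$ then holds with slack at least $\frac12$. So all four midpoints lie in $\Delta$, and both products equal $A_{a_i}(z_i)A_{a_l}(z_l)$.

Suppose instead that $a_i \equiv a_l$, with $i < l$. Since $c \in \Delta$ and its other coordinates are integers, either $l = i+1$ and $c_l = c_i$, or $(i,l) = (1,D)$ and $c_D = c_1 + N$. Applying $\pi$ reduces the second case to the first. In the first case, the path that begins in direction $i+1$ has midpoints $c - \frac12\ee_i$ and $c + \frac12\ee_{i+1}$, both in $\Delta$. Its product is $A_{a_i}(z_i)A_{a_i}(z_{i+1})$, which commutes with $s_i$. The other path is its image under $s_i$, so by (i) it has the same product.
\end{proof}

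For $a \leq b$ coordinatewise, we may thus write $T(b,a)$ for the product along any increasing path from $a$ to $b$. Define the loop operators
$$L_i(a) := \tau_i^{-1}\, T(a + N\ee_i, a).$$
The commutator calculation in the next lemma is of the kind that produces the center of a double affine Hecke algebra at level zero \cite{Ch,O}.

\begin{Lemma} \label{loops}
For every $a$, the operator $\sum_i L_i(a)$ is multiplication by one and the same symmetric polynomial $\Lambda$. Its constant term is
$$\Lambda(0) = [z^{D-1}]\, \gamma(z)F(z),$$
where $\gamma \in \Z[z]$ depends only on $D$, and $\gamma(0) = 1$.
\end{Lemma}

\begin{proof}
We first take $a = 0$, and write $L_i := L_i(0)$ and $L := \sum_i L_i$. By Lemma \ref{edges}(i), $wL_iw^{-1} = L_{w(i)}$ for $w \in S_D$. So $L$ commutes with $s_1, \ldots, s_{D-1}$.

The path from $0$ to $N\ee_D$ lies in $\Delta$, so $T(N\ee_D, 0) = F(z_D)$. Also $\tau_D^{-1} = s_{D-1} \cdots s_1 \pi$. Put $\Pi := \pi F(z_D)$. Then $L_D = s_{D-1} \cdots s_1 \Pi$, and the relation $L_i = s_i L_{i+1} s_i$ gives
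$$L_i = s_{i-1} \cdots s_1\, \Pi\, s_{D-1} \cdots s_i.$$
Note that $\Pi z_r = z_{r+1}\Pi$ for all $r$, and $\Pi s_r = s_{r+1}\Pi$ for $1 \leq r \leq D-2$.

For $i < D$, set $K_i := s_{D-1} \cdots s_{i+1}\, s_{i-1} \cdots s_1\, \Pi$. By (\ref{hecke}),
\begin{align*}
L_i z_D &= s_{i-1} \cdots s_1\, \Pi\, (z_{D-1}s_{D-1} - 1)\, s_{D-2} \cdots s_i = z_D L_i - K_i \qquad (i < D),\\
L_D z_D &= s_{D-1} \cdots s_1\, z_1 \Pi = z_D L_D + K_1 + \cdots + K_{D-1}.
\end{align*}
Hence $L$ commutes with $z_D$. Since $z_r = s_r z_{r+1} s_r + s_r$, it commutes with every $z_r$. Therefore $L$ is multiplication by
$$\Lambda := L(1) = \sum_{i=1}^D s_{i-1} \cdots s_1 \big( F(z_1) \big).$$
As $s_r(1) = 1$, we have $s_r\Lambda = \Lambda$ for $1 \leq r < D$. But $s_r - 1 = (1 - z_r + z_{r+1})\partial_r$, so $\partial_r\Lambda = 0$, and $\Lambda$ is symmetric.

Each $s_r$ lowers degrees by at most one. So $s_{i-1} \cdots s_1(z_1^k)$ has zero constant term when $k \geq i$. For $k = D-1$ and $i = D$, its constant term is $\partial_{D-1} \cdots \partial_1(z_1^{D-1}) = 1$. Thus $\Lambda(0)$ is $[z^{D-1}]F$ plus a fixed integer combination of the lower coefficients of $F$. This is the stated formula.

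Finally, let $Q(a) := \sum_i L_i(a) - \Lambda$. Lemmas \ref{edges} and \ref{flat} give $T(0,a)Q(a) = Q(0)T(0,a) = 0$ for $a \leq 0$. As $T(0,a)$ is injective, $Q(a) = 0$. The general case follows from $Q(\tau_i a) = \tau_i Q(a)\tau_i^{-1}$.
\end{proof}

\subsection{The factorization}

\begin{proof}[Proof of Proposition \ref{roots}]
Write $\Psi = [z^{D-1}]A_1 \cdots A_N$. Replace $A_1$ by $\gamma^{-1}A_1$, truncated modulo $z^D$, and apply the construction above. Then $\Lambda(0) = \Psi$.

Let $C$ be the coinvariant algebra, the quotient of $\C[z_1, \ldots, z_D]$ by the ideal generated by the symmetric polynomials with zero constant term. It has dimension $D!$. All of our operators descend to $C \otimes B$, where $\Lambda$ acts as $\Psi$.

Let $E$ be the space of functions $v \colon \Z^D \to C$ such that $v(\tau_i a) = \tau_i v(a)$ for all $a$ and $i$. Let $E_a \cong C$ consist of the functions supported on the class of $a$ modulo $N$. Define
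$$(u_i v)(a + \ee_i) := T(a + \ee_i, a)\, v(a).$$
By Lemma \ref{edges}, $u_i$ maps $E_a$ into $E_{a+\ee_i} \otimes \HH_{a_i}$. The $u_i$ commute by Lemma \ref{flat}. Moreover $(u_i^N v)(a) = L_i(a)v(a)$, so $\sum_i u_i^N = \Psi$ by Lemma \ref{loops}.
\end{proof}

\begin{Example}
Let $D = 2$, and write $F \equiv F_0 + F_1 z$ modulo $z^2$. In the basis $1, z_1$ of $C$,
$$L_1 = \begin{pmatrix} F_0 & F_0 \\ F_1 & F_0 + F_1 \end{pmatrix}, \qquad L_2 = \begin{pmatrix} F_0 + F_1 & -F_0 \\ -F_1 & F_0 \end{pmatrix}.$$
Their sum is $(2F_0 + F_1)\bm{1}_2$, so $\gamma = 1 + 2z$. It equals $W_{N,2}\bm{1}_2$ if we take $A_1 = \ket{0}_1 + z(\ket{1}_1 - 2\ket{0}_1)$, and $A_j = \ket{0}_j + z\ket{1}_j$ for $j \geq 2$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply Proposition \ref{roots} to each jet and take the tensor product of the resulting spaces. We obtain $E = \bigoplus_{a \in (\Z/N)^D} E_a$, with $\dim E_a = D_1! \cdots D_m!$, and commuting operators $u_1, \ldots, u_D$ with the two properties displayed in the proposition.

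We now use the classical twist by a primitive $N$th root of unity $\omega$ \cite{C,BH}. Let $\tilde{u}_i$ act on $E_a$ as $\omega^{a_1 + \cdots + a_{i-1}}u_i$. Then $\tilde{u}_i^N = u_i^N$, and $\tilde{u}_l\tilde{u}_i = \omega\tilde{u}_i\tilde{u}_l$ for $i < l$. The Gaussian binomial coefficients $\binom{N}{k}_\omega$ vanish for $0 < k < N$. By induction on $D$, the operator $\phi := \sum_i \tilde{u}_i$ therefore satisfies
$$\phi^N = \sum_i u_i^N = \Psi.$$
Let $V_j$ be the sum of the $E_a$ with $a_1 + \cdots + a_D \equiv -j$. Then $\phi$ maps $V_j$ to $V_{j-1}$, and $\dim V_j = N^{D-1}D_1! \cdots D_m!$.

Fix a particle $p$. Choose $\chi \colon \Z/N \to \Z$ such that $\chi(k+1) - \chi(k)$ equals $N-1$ for $k = p$, and $-1$ otherwise. This is possible because these differences sum to zero. Let $g$ act on $E_a$ by the scalar $\theta^{\chi(a_1) + \cdots + \chi(a_D)}$. Then $g\phi g^{-1} = \phi^\theta$, so $\phi$ is covariant at $p$. The last assertion follows from Proposition \ref{normalize}.
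\end{proof}

When every $D_k$ equals one, this is the classical factorization of size $N^{m-1}$.

\section{The size of a factorization} \label{size}

\subsection{A lower bound: geometric rank}

Fix a particle $p$. Evaluate elements of $B$ at points $(x,y)$, where $x \in \HH_p^*$ and $y \in \bigoplus_{j \neq p}\HH_j^*$.

\begin{Definition}[\cite{KMZ}]
The \textit{geometric rank} $\GR(\Psi)$ is the codimension of the cone
$$Z := \{ y \mid \Psi(x,y) = 0 \text{ for all } x \}.$$
\end{Definition}

It does not depend on $p$, and for $N = 2$ it is the Schmidt rank \cite{KMZ}. The proof of the next theorem applies the idea of the Herzog--K\"uhl equations \cite{HK} to an operator with $Y^N = 0$.

\begin{Theorem} \label{lower}
Let $\phi$ be a factorization of $\Psi$ of size $n$. Suppose that $\phi^\theta \cong \phi$ for one particle $p$ and one $\theta \in U(1)$ of infinite order. Then $N^{\GR(\Psi)-1}$ divides $n$.
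\end{Theorem}

\begin{proof}
Set $c := \GR(\Psi) \geq 1$, and write $\phi = X + Y$ as in (\ref{rotate}).

We first grade $V$ by the integers. By hypothesis there is $g \in \operatorname{GL}(V)$ with $gYg^{-1} = \theta^{-1}Y$. Let $V(\mu)$ be the generalized eigenspace of $g$ with eigenvalue $\mu$. The coefficients of $Y$ map $V(\mu)$ to $V(\theta^{-1}\mu)$. Choose a representative $\mu$ of each coset of $\theta^{\Z}$ in $\C^*$, and let $U_k$ be the sum of the spaces $V(\mu\theta^k)$. Since $\theta$ has infinite order,
$$V = \bigoplus_{k \in \Z} U_k, \qquad Y(y)U_k \subseteq U_{k-1} \ \text{ for all } y.$$

As $Z$ is a cone of codimension $c$, there is a $c$-dimensional linear subspace $\Gamma$ with $\Gamma \cap Z = \{0\}$. Let $y \in \Gamma \setminus \{0\}$, and choose $x$ with $\Psi(x,y) = 1$. Since $\Psi$ is linear in $x$, we have $(tX(x) + Y(y))^N = t$ for all $t \in \C$. The constant and linear terms in $t$ give
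$$Y(y)^N = 0, \qquad \sum_{k=0}^{N-1} Y(y)^k\, X(x)\, Y(y)^{N-1-k} = \operatorname{id}_V.$$
It follows that $\ker Y(y) = \operatorname{im} Y(y)^{N-1}$ and $\ker Y(y)^{N-1} = \operatorname{im} Y(y)$.

Put $\mathcal{U}_k := U_k \otimes \mathcal{O}(-k)$ on $\mathbb{P}(\Gamma) \cong \mathbb{P}^{c-1}$. For each $k$, the bounded complex of vector bundles
$$\cdots \longrightarrow \mathcal{U}_{k+N} \xrightarrow{\ Y\ } \mathcal{U}_{k+N-1} \xrightarrow{\ Y^{N-1}\ } \mathcal{U}_k \xrightarrow{\ Y\ } \mathcal{U}_{k-1} \longrightarrow \cdots$$
is exact on every fiber, and hence exact. Twist it by $\mathcal{O}(u)$ and take Euler characteristics. With $h(u) := \binom{u+c-1}{c-1}$, we find that
$$\sum_{k \equiv i \ (\operatorname{mod} N)} \dim U_k \cdot h(u-k)$$
is independent of $i$. As $u$ runs over $\Z$, the functions $k \mapsto h(u-k)$ span the polynomials of degree less than $c$. So for each such polynomial $q$, and each $N$th root of unity $\zeta \neq 1$,
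$$\sum_k \dim U_k \cdot q(k)\, \zeta^k = 0.$$

This says that $H(w) := \sum_k \dim U_k \cdot w^k$ vanishes to order at least $c$ at each such $\zeta$. Dividing by a monic integer polynomial, we obtain
$$H(w) = (1 + w + \cdots + w^{N-1})^c\, G(w), \qquad G \in \Z[w, w^{-1}].$$
At $w = 1$ this reads $Nn = N^c G(1)$.
\end{proof}

\begin{Example}
Geometric rank is lower semicontinuous \cite{KMZ}. It is at most $d$ on $(\C^d)^{\otimes N}$, and we will see that it equals $d$ for a GHZ state. So for almost every state of $N$ particles with $d$ levels, the covariant sizes are multiples of $N^{d-1}$.

If three parties pairwise share maximally entangled pairs of rank $m$, their state is the matrix multiplication tensor. Its geometric rank is $\lceil 3m^2/4 \rceil$ \cite{KMZ}, so its covariant sizes are multiples of $3^{\lceil 3m^2/4 \rceil - 1}$.
\end{Example}

\subsection{The GHZ and W states}

\begin{Corollary} \label{sharp} \
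\begin{enumerate}[(1)]
\item The sizes of the covariant factorizations of the GHZ state in (\ref{families}) are exactly the positive multiples of $N^{d-1}$.
\item The least size of a covariant factorization of $W_{N,D}$ is $\kappa N^{D-1}$, for an integer $1 \leq \kappa \leq D!$.
\item The least size of any factorization of $W_{N,2}$ is $N$ or $2N$.
\item The $N$-qubit Dicke state with $k$ excitations has a covariant factorization of size $(k+1)!\,N^k$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We compute geometric ranks with $p = 1$.

(1) The cone $Z$ is cut out by the $d$ monomials $\ket{i}_2 \cdots \ket{i}_N$ in disjoint variables, so $\GR = d$. Theorem \ref{lower} gives the divisibility. Theorem \ref{upper}, applied to $d$ jets of length one, gives the size $N^{d-1}$, and direct sums give its multiples.

(2) The state is the jet of length $D$ with $A_j = \sum_{k<D}\ket{k}_j z^k$. The cone $Z$ is the locus where $A_2 \cdots A_N \equiv 0$ modulo $z^D$. It is the union, over $v_2 + \cdots + v_N = D$, of the linear spaces where $z^{v_j}$ divides $A_j$ for each $j \geq 2$. Each has codimension $D$, so $\GR = D$. Now apply Theorems \ref{upper} and \ref{lower}.

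(3) The polynomial $W_{N,2}$ is irreducible, since the state is entangled across every bipartition. In any factorization $\det\phi_1$ divides $W_{N,2}^n$, so it is a constant times a power of $W_{N,2}$. Comparing degrees gives $N \mid n$. Size $2N$ occurs by Theorem \ref{upper}.

(4) This state is the jet $[z^k]\prod_j(\ket{0}_j + z\ket{1}_j)$.
\end{proof}

For GHZ states we can also determine the best constant $\lambda$, and here covariance is not needed.

\begin{Proposition} \label{constant}
Let $\Psi$ be the GHZ state in (\ref{families}). If $\Psi\bm{1}_n = \lambda\psi_1 \cdots \psi_N$, where $\lambda > 0$ and each $\psi_j \in M_n(\C) \otimes \HH$ is partially normalized, then
$$\lambda \geq \Big( \sum_{i=1}^d s_i^{2/N} \Big)^{N/2}.$$
Equality is attained by a covariant factorization of size $n = N^{d-1}$, in which each factor is a mixture of $n$ orthogonal pure states with equal probabilities.
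\end{Proposition}

\begin{proof}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm. Let $w_{ij}$ be $\frac1n$ times the sum of the squared norms of the coefficients of $\ket{i}_1, \ldots, \ket{i}_N$ in $\psi_j$. Partial normalization gives $\sum_i w_{ij} \leq 1$.

Fix $i$. Substitute independent uniformly distributed phases for $\ket{i}_1, \ldots, \ket{i}_N$, and zero for the other variables. Then $|\Psi| = s_i$. The inequality of arithmetic and geometric means, applied to the $nN$ squared singular values of the factors, gives
$$(s_i/\lambda)^{2/N} = \prod_j |\det\psi_j|^{2/(nN)} \leq \frac{1}{nN}\sum_j \|\psi_j\|^2.$$
The right side has mean $\frac1N\sum_j w_{ij}$. Summing over $i$ proves the bound.

For equality, apply the construction of Theorem \ref{upper} to the $d$ products $\prod_j \big(s_i^{1/N}\ket{i}_j\big)$. The coefficients $c_\alpha$ of $\phi_j$ have at most one nonzero entry in each row and column. Each row and each column of $\phi_j$ has, for each $i$, exactly one entry that is a phase times $s_i^{1/N}\ket{i}_k$ for some $k$, and no other nonzero entries. Hence
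$$\sum_\alpha c_\alpha c_\alpha^\dagger = \sum_\alpha c_\alpha^\dagger c_\alpha = \Big(\sum_i s_i^{2/N}\Big)\bm{1}_n.$$
After rescaling, the first sum gives partial normalization with the stated $\lambda$. The second shows that each density matrix is an orthogonal projection of rank $n$.
\end{proof}

For a unit vector $\Psi$, the least value of $\log\lambda$ is thus $\frac{N-1}{2}$ times the R\'enyi entropy of order $1/N$ of the probabilities $s_i^2$. For a Bell state it is $\log\sqrt{2}$, which (\ref{bell}) attains.

\section{Collapse on a noncommutative blowup} \label{collapse}

We keep the model of \cite[Section 4]{B}. Spacetime is a smooth irreducible affine variety $\operatorname{Max}S$. The support of $\Psi$ is the zero locus $\mathcal{Z}(I)$ of a proper radical ideal $I \subset S$, and $R := \C + I$. We assume that $\mathcal{Z}(I)$ has codimension at least two, as it does for the worldlines and pairs of events considered there. In place of $\End_R(R \oplus I)$ we use
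$$A := \End_R(R \oplus I \oplus I^2 \oplus \cdots \oplus I^{n-1}).$$
Its entries are $A_{kl} = \operatorname{Hom}_R(I^l, I^k)$ for $0 \leq k, l < n$, where $I^0 := R$.

\begin{Lemma} \label{triangular}
We have $A \subseteq M_n(S)$. The image of the evaluation map $\epsilon_\nn \colon A \to M_n(\C)$ at $\nn \in \operatorname{Max}S$ is the algebra of upper triangular matrices if $\nn \in \mathcal{Z}(I)$, and is all of $M_n(\C)$ otherwise.
\end{Lemma}

\begin{proof}
The rings $R$ and $S$ have the same fraction field, and $A_{kl}$ consists of the elements $f$ of this field with $fI^l \subseteq I^k$. In particular $A_{k0} = I^k$. Let $l \geq 1$. Any such $f$ is regular off $\mathcal{Z}(I)$, so it lies in $S$ by normality. Hence $A_{kl} = S$ for $k \leq l$. For $k > l$ we have $fI^l \subseteq I \cdot I^l$, so the determinant trick gives $f \in \sqrt{I} = I$. Thus $I^{k-l} \subseteq A_{kl} \subseteq I$ whenever $k > l$, and the lemma follows.
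\end{proof}

Expand an entangled state in an orthonormal product basis,
$$\Psi = s_1m_1 + \cdots + s_rm_r,$$
where the $m_i$ are distinct basis monomials and the $s_i$ are nonzero complex numbers. Let $\phi$ be the factorization of size $n = N^{r-1}$ that Theorem \ref{upper} gives for these $r$ terms. The space $V_j$ has basis
$$\Omega_j := \{ a \in (\Z/N)^r \mid a_1 + \cdots + a_r \equiv -j \}.$$

A \textit{summand ordering} $g$ is a family of bijections $g_j \colon \{0, \ldots, n-1\} \to \Omega_j$, for $j \in \Z/N$. It matches the summands $I^k$ with basis vectors. Let $\phi_j^g$ be the matrix of $\phi_j$ in these ordered bases, and let $\circ$ be the entrywise product. Define a linear map $\mu_{\nn,g} \colon A^{\otimes N} \to M_n(B)$ by
$$\mu_{\nn,g}(f_1 \otimes \cdots \otimes f_N) := \big(\epsilon_\nn(f_1) \circ \phi_1^g\big) \cdots \big(\epsilon_\nn(f_N) \circ \phi_N^g\big),$$
and set
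$$\mathcal{C}_{\nn,g} := \{ b \in B \mid b\bm{1}_n \in \operatorname{im}\mu_{\nn,g} \}.$$
For $N = n = 2$ and fixed $g_1$, this is the recipe of \cite[Theorem C]{B}, up to conjugation by a permutation matrix. We say that $g$ has \textit{type $i$} if $g_{j-1}(k) = g_j(k) + \ee_i$ for all $j$ and $k$.

\begin{Theorem} \label{collapse theorem}
There are $n!$ summand orderings of each type $i = 1, \ldots, r$, and
$$\mathcal{C}_{\nn,g} = \begin{cases}
\C m_i & \text{if } \nn \in \mathcal{Z}(I) \text{ and } g \text{ has type } i,\\
0 & \text{if } \nn \in \mathcal{Z}(I) \text{ and } g \text{ has no type},\\
\C m_1 \oplus \cdots \oplus \C m_r & \text{if } \nn \notin \mathcal{Z}(I).
\end{cases}$$
If $g$ has type $i$, then $\mu_{\nn,g}(1 \otimes \cdots \otimes 1) = s_im_i\bm{1}_n$.
\end{Theorem}

\begin{proof}
An ordering of type $i$ is determined by $g_0$, which is arbitrary because $N\ee_i = 0$. This gives the count.

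By Lemma \ref{triangular}, the image of $\mu_{\nn,g}$ is spanned by the matrices
$$\varepsilon_{k_0k_N}\prod_{j=1}^N (\phi_j^g)_{k_{j-1}k_j}.$$
Here $(k_0, \ldots, k_N)$ is arbitrary if $\nn \notin \mathcal{Z}(I)$, and is weakly increasing if $\nn \in \mathcal{Z}(I)$. So $b \in \mathcal{C}_{\nn,g}$ if and only if, for every $k$, $b$ lies in the span of the allowed products with $k_0 = k_N = k$.

A nonzero product with $k_0 = k_N$ is a closed walk of length $N$ in $(\Z/N)^r$ with steps among $\ee_1, \ldots, \ee_r$. Each step must occur a multiple of $N$ times. So the walk uses a single $\ee_i$, and its product is $\tilde{u}_i^N = s_im_i$.

Off the support, all $r$ such walks are allowed at every $k$, which gives the third case. On the support, a weakly increasing sequence with $k_0 = k_N$ is constant, so only the walk $g_N(k), \ldots, g_0(k)$ is allowed. The $m_i$ are linearly independent. Hence $\mathcal{C}_{\nn,g}$ is nonzero exactly when these walks use the same step $\ee_i$ for all $k$, and then it equals $\C m_i$.

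Finally, $\mu_{\nn,g}(1 \otimes \cdots \otimes 1)$ is the product of the diagonal parts of the $\phi_j^g$. For type $i$ this is $s_im_i\bm{1}_n$.
\end{proof}

For a unit vector $\Psi$, the value $s_im_i$ selected by an ordering of type $i$ has squared norm $|s_i|^2$, the Born probability of the outcome $m_i$. The model thus records the amplitudes of an arbitrary state. We do not claim that it derives the Born rule.

\begin{Remark}
Two questions remain open here. We do not know whether covariance can be dropped from Theorem \ref{lower} when $N \geq 3$; a counterexample would have to be invariant under only a finite group of phases at every particle. We also do not know which of the two values in Corollary \ref{sharp}(3) is correct when $N \geq 3$.
\end{Remark}

\begin{thebibliography}{PVWC}

\bibitem[BH]{BH} J.~Backelin and J.~Herzog, \textit{On Ulrich-modules over hypersurface rings}, in Commutative Algebra (Berkeley, 1987), MSRI Publ.\ 15, Springer, 1989, 63--68.

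\bibitem[B]{B} C.~Beil, \textit{The Bell states in noncommutative algebraic geometry}, Int.\ J.\ Quantum Inf.\ 12 (2014); arXiv:1310.5673.

\bibitem[BES]{BES} M.~Bl\"aser, D.~Eisenbud and F.-O.~Schreyer, \textit{Ulrich complexity}, Differential Geom.\ Appl.\ 55 (2017), 128--145.

\bibitem[Bo]{Bo} N.~Bourbaki, \textit{Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.

\bibitem[BEH]{BEH} R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog, \textit{Cohen--Macaulay modules on quadrics}, Lecture Notes in Math.\ 1273, Springer, 1987, 58--116.

\bibitem[BGS]{BGS} R.-O.~Buchweitz, G.-M.~Greuel and F.-O.~Schreyer, \textit{Cohen--Macaulay modules on hypersurface singularities II}, Invent.\ Math.\ 88 (1987), 165--182.

\bibitem[Ch]{Ch} I.~Cherednik, \textit{Double Affine Hecke Algebras}, London Math.\ Soc.\ Lecture Note Ser.\ 319, Cambridge University Press, 2005.

\bibitem[C]{C} L.~N.~Childs, \textit{Linearizing of $n$-ic forms and generalized Clifford algebras}, Linear and Multilinear Algebra 5 (1978), 267--278.

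\bibitem[DRV]{DRV} A.~Dhillon, B.~Ramanathan and J.~Visscher, \textit{A K-theory obstruction to ranks of Ulrich bundles}, arXiv:2612.10140.

\bibitem[DVC]{DVC} W.~D\"ur, G.~Vidal and J.~I.~Cirac, \textit{Three qubits can be entangled in two inequivalent ways}, Phys.\ Rev.\ A 62 (2000), 062314.

\bibitem[E]{E} D.~Eisenbud, \textit{Homological algebra on a complete intersection, with an application to group representations}, Trans.\ Amer.\ Math.\ Soc.\ 260 (1980), 35--64.

\bibitem[HK]{HK} J.~Herzog and M.~K\"uhl, \textit{On the Betti numbers of finite pure and linear resolutions}, Comm.\ Algebra 12 (1984), 1627--1646.

\bibitem[HUB]{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, \textit{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J.\ Pure Appl.\ Algebra 71 (1991), 187--202.

\bibitem[KMZ]{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \textit{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Anal.\ 2023:1; arXiv:2002.09472.

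\bibitem[L]{L} G.~Lusztig, \textit{Affine Hecke algebras and their graded version}, J.\ Amer.\ Math.\ Soc.\ 2 (1989), 599--635.

\bibitem[O]{O} A.~Oblomkov, \textit{Double affine Hecke algebras and Calogero--Moser spaces}, Represent.\ Theory 8 (2004), 243--266.

\bibitem[PVWC]{PVWC} D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M.~Wolf and J.~I.~Cirac, \textit{Matrix product state representations}, Quantum Inf.\ Comput.\ 7 (2007), 401--430.

\bibitem[ST]{ST} R.~Sheng and T.~Tribone, \textit{Tensor products of $d$-fold matrix factorizations}, arXiv:2407.05072.

\end{thebibliography}

\end{document}
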